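\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{\sffamily\bfseries\Large Commutants of Analytic Toeplitz Operators\\
on the Bergman Space of the Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textit{Abstract}. We determine all bounded analytic functions on the unit ball of $\C^n$ whose Bergman space Toeplitz operators commute with some non-analytic Toeplitz operator. They are the functions that, after an automorphism of the ball, do not depend on one of the variables. No boundary regularity is assumed of either symbol.
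\end{quote}

Fix $n\ge2$. Write $B$ for the open unit ball of $\C^n$, $dV$ for volume measure, and $P$ for the orthogonal projection of $L^2(B,dV)$ onto its subspace $L^2_a(B)$ of analytic functions. Each bounded measurable function $\psi$ on $B$ is the symbol of a Toeplitz operator
\[
T_\psi p=P(\psi p),\qquad p\in L^2_a(B).
\]
When $\psi$ is analytic, $T_\psi$ multiplies by $\psi$ and is said to be analytic. Recall that $T_\psi=0$ only if $\psi=0$ almost everywhere. Recall also that a biholomorphic change of variables induces a unitary map of Bergman spaces, under which symbols transform by composition.

Which Toeplitz operators commute with a given analytic one? In one variable the answer is known:

\begin{itemize}
\item
On the Bergman space of a bounded plane domain, only analytic Toeplitz operators commute with $T_\phi$ when $\phi$ is bounded, analytic and nonconstant (Axler, \v{C}u\v{c}kovi\'{c} and Rao \cite{ACR}).
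\end{itemize}
The paper \cite{ACR} closes by asking what happens in higher dimensions. For the ball, the closest earlier results are these:

\begin{itemize}
\item
If $\phi$ is a monomial in which every variable occurs, then each element of the Toeplitz algebra that commutes with $T_\phi$ is an analytic Toeplitz operator (Le \cite{Le}; see Tikaradze \cite{Tik2} for Reinhardt domains).

\item
If $T_\psi$ commutes with $T_{\phi_1},\dots,T_{\phi_n}$, where the $\phi_j$ are bounded analytic functions whose Jacobian is not identically zero, then $\psi$ is analytic (\c{S}ahuto\u{g}lu and Tikaradze \cite{ST}).

\item
Some nonzero compact operator commutes with multiplication by each of the first $n-1$ coordinates (Le \cite{Le}).
\end{itemize}

The phenomenon in Le's example also occurs among Toeplitz operators. Put
\[
\psi_*(\zeta)=\frac{|\zeta_n|^2}{1-|\zeta_1|^2-\dots-|\zeta_{n-1}|^2}.
\]
Integrating first in $\zeta_n$ shows that $T_{\psi_*}$ multiplies each function of the form $a(\zeta_1,\dots,\zeta_{n-1})\zeta_n^k$ by $(k+1)/(k+2)$. Hence $T_{\psi_*}$ commutes with every analytic Toeplitz operator whose symbol is independent of $\zeta_n$. So the planar theorem does not carry over without a condition on $\phi$. We show that, up to automorphisms, a missing variable is the only obstruction.

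\bigskip\noindent
\textbf{Theorem:} \textsl{For a nonconstant bounded analytic function $\phi$ on $B$, the following are equivalent.
\begin{enumerate}
\item[(a)] $T_\phi$ commutes with $T_\psi$ for some bounded measurable $\psi$ that is not analytic.
\item[(b)] $\phi\circ\sigma$ is independent of $\zeta_n$ for some automorphism $\sigma$ of $B$.
\item[(c)] The $n+1$ functions $\partial_1\phi,\dots,\partial_n\phi,\ \sum_j\zeta_j\partial_j\phi$ are linearly dependent.
\end{enumerate}
Moreover, if $\psi$ is not analytic, then a single $\sigma$ serves in (b) for all bounded analytic $\phi$ such that $T_\phi$ commutes with $T_\psi$.}

\bigskip

For example, only analytic Toeplitz operators commute with $T_\phi$ when $\phi=\zeta_1+\zeta_2^2+\dots+\zeta_n^2$, or when $\phi$ is a nonconstant inner function. The last sentence of the theorem contains the result of \cite{ST} for the ball. If $\psi$ is smooth, the exceptions disappear:

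\bigskip\noindent
\textbf{Corollary 1:} \textsl{Let $\phi$ be bounded, analytic and nonconstant on $B$, and let $\psi\in C^\infty(\bar B)$. If $T_\phi T_\psi=T_\psi T_\phi$, then $\psi$ is analytic.}

\bigskip

No finite degree of smoothness suffices here, because $\zeta_n^N\psi_*\in C^k(\bar B)$ for $N>2k$. In two variables we can list all the commuting pairs:

\bigskip\noindent
\textbf{Corollary 2:} \textsl{Let $n=2$, let $\phi$ be bounded, analytic and nonconstant, and let $\psi$ be bounded, measurable and not analytic. Then $T_\phi$ and $T_\psi$ commute if and only if, after both symbols are composed with an automorphism, $\phi$ depends only on $\zeta_1$ and, for almost every $r\in(0,1)$, the function $\psi(\zeta_1,r\zeta_2)$ on $\partial B$ is the boundary function of a bounded analytic function on $B$.}

\bigskip

The theorem rests on classical function theory in the ball \cite{Rud} and standard facts about plurisubharmonic functions \cite{Kli}. It also uses a version of Holmgren's uniqueness theorem, which we prove by Ovsyannikov's iteration (see \cite{Tre}) and apply by John's method of moving surfaces. Each corollary needs one further result:

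\begin{itemize}
\item
A $C^\infty$ function on the unit sphere of $\C^2$ that extends analytically along every complex line through either of two distinct points of the open ball extends analytically to the ball (Globevnik \cite{Glo}).

\item
If $f$ is bounded, analytic and nonconstant on the unit disk, then every continuous function on the closed disk is a uniform limit of polynomials in $\bar f$ with bounded analytic coefficients (Bishop \cite{Bis}).
\end{itemize}

The main implication is from (a) to (b). We first find a boundary point, which we send to infinity. We then attach to $T_\psi$ a function $D\ge0$ on $\C^{n-1}$ that measures how far $T_\psi$ is from being a local operator. Holmgren's theorem shows that $\phi$ is unchanged by a step down the gradient of $D$. These steps lead to the zero set of $D$, which turns out to be a nonempty proper affine subspace.

\medskip

\textsc{Proof of Theorem:}
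The symbol $\psi_*$ shows that (b) implies (a). Put $m=n-1$. The Cayley transform
\[
z=\frac{(\zeta_2,\dots,\zeta_n)}{1-\zeta_1},\qquad w=i\,\frac{1+\zeta_1}{1-\zeta_1}
\]
maps $B$ onto
\[
\Omega=\{y=(z,w)\in\C^m\times\C:\rho(y)>0\},\qquad \rho(y)=\Im w-|z|^2.
\]
In these coordinates $\partial_w\phi\not\equiv0$, since otherwise $\phi$ would be a bounded entire function of $z$.

To compare (b) and (c), consider $\phi(Y_1/Y_0,\dots,Y_n/Y_0)$ on the cone $|Y_0|^2>|Y_1|^2+\dots+|Y_n|^2$. Condition (c) says that its derivative along some nonzero constant vector vanishes. The automorphisms of $B$ are induced by $U(1,n)$, which moves any nonzero vector to a multiple of $(1,0,\dots,0)$, $(1,1,0,\dots,0)$ or $(0,\dots,0,1)$. In the first case $\phi$ would be constant. In the second we would have $\partial_w\phi\equiv0$. The third case is (b).

Now assume (a). Write $T=T_\psi$ and normalize so that $\|\phi\|_\infty=1$.

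\step{Step 1: Choosing a boundary point.}
By Fatou's theorem in the ball, there are points $e_j\in\partial B$ at which $\phi$ has nontangential limits $c_j$ with $|c_j|\to1$. We may assume that $e_j\to e$ and $c_j\to c$. Call an analytic function $p$ \emph{flat at $e$} if $|p(\zeta)|\le C_N|1-\langle\zeta,e\rangle|^N$ on $B$ for every $N$. We claim that
\[
\Lambda(p):=\int_B\psi(\zeta)p(\zeta)
\frac{\langle u,\zeta\rangle^k}{(1-\langle e,\zeta\rangle)^{n+1+k}}\,dV(\zeta)=0
\]
for all such $p$, all $k\ge0$ and all $u\in\C^n$.

The integral is a polynomial in $u$, so we may assume $\Re\langle u,e\rangle<0$. Then $|1-\langle e,\zeta\rangle|\le C|1-\langle e+tu,\zeta\rangle|$ for small $t\ge0$. The formula for the Bergman kernel therefore shows that $(Tp)(e+tu)$ is $C^\infty$ up to $t=0$, and that its $k$th derivative there is a nonzero constant times $\Lambda(p)$.

Suppose $\Lambda(p)\ne0$. Choose unitary matrices $U_j\to I$ with $U_je=e_j$. Put $u_j=U_ju$ and $p_j=p\circ U_j^{-1}$, and define $\Lambda_j$ using $e_j,u_j,k$. By dominated convergence, $\Lambda_j(p_j)\ne0$ for large $j$. On the ray $e_j+tu_j$, the bounded function $\phi=T(\phi p_j)/Tp_j$ is then a quotient of smooth functions whose denominator vanishes to finite order at $t=0$. Hence $\phi=c_j+O(t)$ on this ray.

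For bounded analytic $h$, it follows that
\[
T\bigl((\phi-c_j)^{k+1}hp_j\bigr)=(\phi-c_j)^{k+1}T(hp_j)=O(t^{k+1})
\]
on the ray. Thus $\Lambda_j((\phi-c_j)^{k+1}hp_j)=0$, and in the limit $\Lambda((\phi-c)^{k+1}hp)=0$. Take $h=(\phi-rc)^{-k-1}$ with $r>1$. Since $|\phi-c|\le|\phi-rc|$, letting $r\to1$ gives $\Lambda(p)=0$. This contradiction proves the claim.

Rotate so that $e=(1,0,\dots,0)$, and transfer $\phi$, $\psi$ and $T$ to $\Omega$. The flat functions become the space $\cS$ of analytic functions on $\Omega$ with $|p|\le C_N(1+|w|)^{-N}$ for every $N$. This space is closed under multiplication by polynomials and by bounded analytic functions. It contains the functions $E_k=\exp(-\sqrt{-iw}/k)$, which tend boundedly to $1$, and so it is dense in $L^2_a(\Omega)$.

The components of $\zeta/(1-\zeta_1)$ are affine coordinates on $\Omega$, and $dV(\zeta)$ is a constant times $|1-\zeta_1|^{2n+2}dV(y)$. Hence the claim says that
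\begin{equation}\label{flat}
\int_\Omega\psi p\,\bar q\,dV=0\qquad\text{for all $p\in\cS$ and all polynomials $q(z,w)$.}
\end{equation}

\step{Step 2: Extending the symbol.}
Fix $\lambda>0$ and $k$. For $v>|z|^2$ let
\[
f(z,v)=\int_\R(\psi E_ke^{i\lambda w})(z,x+iv)\,dx,
\]
and let $f=0$ elsewhere. By \eqref{flat}, all moments of $f$ vanish. Since $|f|\le Ce^{-\lambda v}$, the Fourier transform of $f$ is real analytic, and therefore $f=0$ almost everywhere.

Use this for all rational $\lambda>0$, and then let $k\to\infty$. We find that for almost every $(z,v)$, the function $x\mapsto\psi(z,x+iv)$ is the boundary function of a bounded analytic function on the upper half-plane. Poisson integrals thus give a bounded Borel function
\[
\Psi(y,h),\qquad 0<h<\rho(y),
\]
which is analytic in $w$ and has boundary values $\psi(y)$ on $\rho(y)=h$ for almost every $(z,h)$. We set $\Psi=0$ for the exceptional $(z,h)$.

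\step{Step 3: A formula for $T$.}
For $b\in\C^m$ and $s\in\C$, write
\[
y[b,s]=(z+b,\ w+2i\langle b,z\rangle+2is).
\]
For real $s$ we have $\rho(y[b,s])=\rho(y)+2s-|b|^2$. For $p\in\cS$, $y\in\Omega$ and $s\in\R$, define
\begin{equation}\label{defW}
\begin{aligned}
Q_p(y,s)&=\int_{|b|^2<s}\Psi\bigl(y[b,s],s-|b|^2\bigr)\,p(y[b,s])\,dV(b),\\
W_p&=\bigl(\partial_w+\tfrac i2\partial_s\bigr)^nQ_p.
\end{aligned}
\end{equation}
The function $Q_p$ vanishes for $s\le0$, decreases rapidly as $s\to\infty$, and is analytic in $w$ on the larger half-plane $\rho(y)>-s$. For each $y\in\Omega$ we regard $W_p(y,\cdot)$ as a distribution on $\R$, and we write its pairings as integrals.

If $\chi$ is a test function or a constant, the substitution $z'=z+b$, $h=s-|b|^2$ gives
\[
\int\chi Q_p\,ds=\int_0^\infty\!\!\int_{\C^m}
\chi(h+|z'-z|^2)\,\Psi((z',w'),h)\,p(z',w')\,dV(z')\,dh,
\]
where $w'=w+2i\langle z'-z,z'\rangle+2ih$. This is a smooth function of $y$. Because $w'$ is analytic in $z$, a derivative in $\bar z_j$ falls only on $\chi$. Therefore
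\begin{equation}\label{pde}
\partial_{\bar z_j}W_p=\partial_s(W_{z_jp}-z_jW_p),\qquad 1\le j\le m.
\end{equation}

The Bergman kernel of $\Omega$ at the points $y$ and $(z',x+i|z'|^2+ih)$ is a constant times $(x_0-x)^{-n-1}$, where
\[
x_0=w+i|z'|^2+ih-2i\langle z,z'\rangle.
\]
Here $\Im x_0=\rho(y)+h+|z'-z|^2>0$ and $x_0+i|z'|^2+ih=w'$. Integrate first in $x$, using Cauchy's formula for the $n$th derivative. For a constant $\gamma\ne0$ we obtain
\begin{equation}\label{rep}
(Tp)(y)=\gamma\,\partial_w^n\int Q_p(y,s)\,ds=\gamma\int W_p(y,s)\,ds.
\end{equation}

For $y\in\Omega$ and $\xi\in\C^m$, define an affine function of $y'=(z',w')$ by
\[
\ell_{y,\xi}(y')=\frac{w'-w}{2i}-\sum_j\xi_j(z_j'-z_j).
\]
Fix $y_0=(z,w_0)$ and put $\ell=\ell_{y_0,\bar z}$. The real part of $\ell$ is bounded below on $\Omega$. Also $\ell((z,w)[b,s])=s+(w-w_0)/2i$, which is annihilated by $\partial_w+\frac i2\partial_s$. So \eqref{rep} gives
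\begin{equation}\label{mom}
T\bigl(F(\ell)p\bigr)(y_0)=\gamma\int F(s)W_p(y_0,s)\,ds
\end{equation}
when $F(s)=s^k$ or $F(s)=e^{-\lambda s}$ with $\lambda>0$. Since $T$ commutes with $T_\phi$, uniqueness of the Laplace transform now yields
\begin{equation}\label{comm}
W_{\phi p}(y,s)=\phi(y)W_p(y,s).
\end{equation}

Let $\Sigma_z$ be the smallest closed subset of $[0,\infty)$ that contains $0$ and the supports of all the distributions $W_p((z,w),\cdot)$. By analyticity, $\Sigma_z$ is unchanged if $w$ is restricted to a nonempty open set. Let $\Sigma$ be the closure of $\{(z,s):s\in\Sigma_z\}$, and put
\[
D_0(z)=\sup\Sigma_z,\qquad D(z)=\sup\{s:(z,s)\in\Sigma\}.
\]

\step{Step 4: Holmgren's theorem.}
We prove the following statement.

\begin{quote}\sl
Let $f$ be real valued and real analytic near $(z_0,s_0)\in\Sigma$, where $s_0>0$. Suppose that $df\ne0$ there and that $f|_\Sigma$ has a local minimum there. Then there is $b\in\C^m$ such that
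\begin{equation}\label{holm}
|b|^2\le s_0,\qquad f_{\bar z_j}=b_jf_s\ \text{ at }(z_0,s_0),\qquad
\phi(y_0[b,s_0])=\phi(y_0)
\end{equation}
for all $j$ and all $y_0=(z_0,w_0)\in\Omega$.
\end{quote}

The middle condition forces $f_s\ne0$ and determines $b$, so we may fix $y_0$. Suppose no $b$ exists. Then the functions
\[
g_0(y')=\phi(y')-\phi(y_0),\qquad
g_j(y')=f_{\bar z_j}(z_0,s_0)-(z'_j-z_{0j})f_s(z_0,s_0)
\]
have no common zero on the compact convex set $\{y_0[b,s_0]:|b|^2\le s_0\}$. Hence they have none on some compact convex neighborhood $G\subset\Omega$ of this set. Let $\cA$ be the uniform closure on $G$ of the polynomials in $y'$. Its maximal ideal space is $G$, so $\sum_{j=0}^m g_jh_j=1$ for some $h_j\in\cA$. Also, $\cS$ is dense in $\cA$.

For $(y,s)$ near $(y_0,s_0)$, formula \eqref{defW} involves only the values of $p$ on $G$. Thus the pairing $\langle W,\chi p\rangle=\iint\chi W_p\,dV\,ds$ extends to smooth $\cA$-valued functions $F(y,s)$ supported near that point, and it is continuous in the $C^n$ norm. Let $Y$ be a constant vector field with $Yf=1$ at $(z_0,s_0)$, and put
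\[
\mathcal L=\sum_{j=1}^m h_j\bigl(\partial_{\bar z_j}-(z_j'-z_j)\partial_s\bigr)
+h_0\bigl(\phi(y')-\phi(y)\bigr)Y.
\]
This is a vector field in $(y,s)$ with real analytic $\cA$-valued coefficients, and $\mathcal Lf=1$ at $(y_0,s_0)$. Sums of products $\chi p$ are dense among the test functions, so \eqref{pde} and \eqref{comm} give $\langle W,\mathcal LF\rangle=0$ for every $F$.

Choose real analytic coordinates $(x,t)\in\R^{2n}\times\R$ centered at $(y_0,s_0)$ with $t=f-f(z_0,s_0)+|x|^2$. Near the origin, $W$ is supported in $t\ge|x|^2$, and the coefficient $a$ of $\partial_t$ in $\mathcal L$ is invertible in $\cA$. Replacing $F$ by $a^{-1}F$, we get
\[
\langle W,\partial_tF\rangle=\langle W,\cM F\rangle,
\]
where $\cM$ is a first order operator with real analytic coefficients that differentiates only in $x$.

Take $\delta\in(0,1)$ so small that all this holds for $\max|x_j|<3\delta$ and $|t|<\delta$, and that the coefficients extend boundedly and analytically to complex $x$ in this range. Let $0<\eps<\delta^2$. The part of the support of $W$ where $t\le\eps$ is compact. Hence the last identity holds for every smooth $F$ that vanishes for $t\ge\eps$. Write $JF=\int_\eps^tF\,dt$. Start with $F_0=\chi(t)q(x)p$, where $\chi\in C_c^\infty(-\eps,\eps)$, $q$ is a polynomial and $p\in\cA$, and set $F_k=\cM JF_{k-1}$. Then $\langle W,F_0\rangle=\langle W,F_k\rangle$ for all $k$.

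Apply Cauchy's estimate $k$ times, shrinking the polydisk by $\delta/k$ each time. Together with the $k$ integrations in $t$, this gives
\[
\|F_k(x,t)\|\le C(F_0)\,(Ck/\delta)^k\,\frac{(2\eps)^k}{k!}
\qquad(\max|x_j|<2\delta,\ t\ge-\eps).
\]
For $\eps$ small, independently of $F_0$, the right side tends to $0$. Derivatives in $x$ then tend to $0$ on smaller polydisks. So do all other derivatives, by induction from $\partial_tF_k=(\partial_t\cM)JF_{k-1}+\cM F_{k-1}$. Hence $\langle W,F_0\rangle=0$. By polynomial approximation, all the $W_p$ vanish on one neighborhood of $(y_0,s_0)$. This contradicts $(z_0,s_0)\in\Sigma$ and proves \eqref{holm}.

\step{Step 5: The function $\sqrt D$ is finite and Lipschitz.}
Fix $z$ and suppose $0<s_0<D_0(z)$. Choose a test function $\chi$ supported in $(s_0,\infty)$ and $p\in\cS$ such that $G_p(w)=\int\chi W_p((z,w),s)\,ds$ is not identically zero. The functions $G_{\phi^kp}$ are analytic and locally uniformly bounded on the half-plane $\rho>-s_0$. By \eqref{comm} they equal $\phi^kG_p$ where $\rho>0$. Hence $G_{\phi p}/G_p$ continues $\phi(z,\cdot)$ to the larger half-plane with modulus at most $1$. Cauchy's estimate gives
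\[
D_0(z)\le 1/|\partial_w\phi(z,w)|\qquad((z,w)\in\Omega).
\]
Since $\partial_w\phi\not\equiv0$, the function $D$ is finite at some point.

Let $a$ be any point with $D(a)<\infty$. Write $r=\sqrt s$ and $r_0=\sqrt{D(a)}$, and let $\nabla=2\,\partial/\partial\bar z$ be the real gradient in $z$. The first two conditions in \eqref{holm} imply $|\nabla f|\le|\partial_rf|$. For $A>0$ consider
\[
f=|z-a|+\sqrt{1+(r-r_0-A)^2}-A,
\]
which attains a minimum on $\Sigma$. If this minimum were negative, it would occur where $r>r_0$, and hence where $z\ne a$. At such a point $|\nabla f|=1>|\partial_rf|$, a contradiction. So $f\ge0$ on $\Sigma$. Letting $A\to\infty$, we see that $D$ is finite everywhere and
\begin{equation}\label{lip}
\bigl|\sqrt{D(z)}-\sqrt{D(a)}\bigr|\le|z-a|.
\end{equation}
In particular, $D$ is the upper semicontinuous regularization of $D_0$.

We record two consequences. First, wherever $D$ is differentiable, and thus for almost every $z$, the vector $b=-\frac12\nabla D(z)$ satisfies
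\begin{equation}\label{key}
|b|^2\le D(z),\qquad \phi(y[b,D(z)])=\phi(y)\quad\text{for all }y=(z,w)\in\Omega.
\end{equation}
This is trivial if $D(z)=0$. Otherwise put $d_k(z')=\Re\langle\nabla D(z),z'-z\rangle+k|z'-z|^2$, and let $z_k$ maximize $D-d_k$ on the closed unit ball about $z$. Differentiability gives $k|z_k-z|\to0$. Apply \eqref{holm} to $f=d_k-s$ at $(z_k,D(z_k))$ and pass to the limit.

Second, for $p\in\cS$ and $0<\eta<\rho(y)/2$,
\begin{equation}\label{est}
|(Tp)(y)|\le C\Bigl(1+\frac{D(z)}\eta\Bigr)^n\sup|p(y[b,s+\omega])|,
\end{equation}
where the supremum is over $|b|^2\le s\le D(z)+\eta$ and complex $\omega$ with $|\omega|\le\eta$. To see this, insert in the last integral of \eqref{rep} a cutoff $\chi$ that equals $1$ near $(-\infty,D(z)]$, vanishes beyond $D(z)+\eta$, and satisfies $|\chi^{(j)}|\le C\eta^{-j}$ for $j\le n$. Move the $s$-derivatives onto $\chi$, and bound the $w$-derivatives by Cauchy's estimate. Each of the $n$ derivatives costs a factor $C/\eta$, and the region of integration in $(b,s)$ has measure $C(D(z)+\eta)^n$.

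\step{Step 6: A subharmonic extension of $\log D$.}
Let $a,e\in\C^m$ with $|e|=1$. We show that there is a subharmonic function $U$ on $\C$, possibly identically $-\infty$, such that for all $t\in\R$ and $\lambda\in\C$,
\begin{equation}\label{sub}
U(t)=\log D(a+te),\qquad
U(\lambda)\le2\log\bigl(\sqrt{D(a+te)}+2|\lambda-t|\bigr).
\end{equation}

The functions $T(\ell_{y,\xi}^{\,k}\,p)(y)$ are analytic in $(y,\xi)$, and
\[
\ell_{y,\xi}(y[b,s+\omega])=s+\omega+\sum_jb_j(\bar z_j-\xi_j).
\]
By \eqref{est}, the plurisubharmonic functions $\frac1k\log|T(\ell_{y,\xi}^{\,k}\,p)(y)|$ are locally uniformly bounded above. Letting first $k\to\infty$ and then $\eta\to0$, we see that their upper limit $u_{p,w}(z,\xi)$ is at most
\[
\log\bigl(D(z)+|\xi-\bar z|\sqrt{D(z)}\bigr).
\]
On the set $|z|^2<N$, take the supremum of $u_{p,w}$ over $p\in\cS$ and $\Im w>N$, and let $u_N$ be its upper semicontinuous regularization, regularizing each $u_{p,w}$ first. The $u_N$ are plurisubharmonic and decrease with $N$. Their limit $u$ is plurisubharmonic on $\C^{2m}$, or identically $-\infty$, and it obeys the same bound.

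If a distribution with compact support in $[0,\infty)$ has moments $m_k$, then it is supported in $[0,\limsup|m_k|^{1/k}]$, because its Cauchy transform is analytic outside the disk of that radius. So \eqref{mom} gives $u_N(z,\bar z)\ge\log D_0(z)$. By upper semicontinuity, $u_N(z,\bar z)\ge\log D(z)$. Thus $u(z,\bar z)=\log D(z)$.

Now put $U(\lambda)=u(a+\lambda e,\bar a+\lambda\bar e)$. The bound on $u$ gives $\exp U(\lambda)\le(\sqrt{D(a+\lambda e)}+|\Im\lambda|)^2$, and \eqref{sub} follows from \eqref{lip}.

\step{Step 7: The function $D$ decays exponentially along some path.}
Let $g$ be the constant multiple of $|\partial_w\phi|^2$ whose supremum on $\rho=1$ is $1$, and let $\mu(t)=\sup_{\rho=t}g$. We have $0<\mu(t)\le C/t^2$, and $\log\mu$ is convex by the three lines theorem. Hence $\mu$ is strictly decreasing, and for some $\beta>0$ we have $\mu(1+s)\le e^{-2\beta s}$ when $0\le s\le1$.

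For $\rho(y)=1$, let $\Gamma(y)\in\C^m$ be the real gradient of $b\mapsto g(y[b,0])$ at $b=0$. It is bounded, by Cauchy's estimate. We claim that there is $\delta>0$ such that
\begin{equation}\label{angle}
\Re\langle\Gamma(y),b\rangle\ge\beta s
\end{equation}
whenever $\rho(y)=1$, $|b|^2\le s$ and $g(y[b,s])=g(y)>1-\delta$.

If not, take counterexamples $y_k,b_k,s_k$ with $g(y_k)\to1$. Then $s_k>0$, and $s_k\to0$ because $g(y_k)\le\mu(1+s_k)$. Near the origin, the functions $g_k(b,s)=g(y_k[b,s])$ are squared moduli of uniformly bounded analytic functions. Along a subsequence they converge in $C^2$ to a function $g_\infty$ with
\[
g_\infty(0,0)=1,\qquad g_\infty(b,s)\le\mu(1+2s-|b|^2)\quad(s\text{ real}).
\]
Taking $s=|b|^2/2$ shows that the $b$-gradient of $g_\infty$ vanishes at the origin. Since $|b_k|^2\le s_k$, Taylor's formula for $g_k-g_\infty$ gives
\begin{align*}
0=g_k(b_k,s_k)-g_k(0,0)
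&=g_\infty(b_k,s_k)-1+\Re\langle\Gamma(y_k),b_k\rangle+o(s_k)\\
&\le-2\beta s_k+\beta s_k+o(s_k).
\end{align*}
This is impossible, so \eqref{angle} holds.

Consider the flow
\[
\dot z=\Gamma(y),\qquad \dot w=2i\langle\Gamma(y),z\rangle
\]
on the hypersurface $\rho=1$. It exists for all time. Since $\dot g=|\Gamma|^2$, it maps the nonempty open set where $g>1-\delta$ into itself for positive times.

Differentiating \eqref{key} in $w$ shows that \eqref{angle} applies on this set with $b=-\frac12\nabla D(z)$ and $s=D(z)$. So $\Re\langle\Gamma,\nabla D\rangle\le-2\beta D$ almost everywhere on it. By Fubini's theorem, this inequality holds at almost every positive time along some trajectory. As $D$ is locally Lipschitz, the points $z_k=z(k)$ of that trajectory satisfy
\begin{equation}\label{decay}
|z_k|\le Ck,\qquad D(z_k)\le Ce^{-2\beta k}\qquad(k\ge1).
\end{equation}

\step{Step 8: The function $D$ has a zero.}
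Suppose not. Let $I$ be the real subspace of vectors $e$ such that $D(z+te)=D(z)$ for all $z$ and all real $t$. Projecting, we may assume that the points $z_k$ in \eqref{decay} lie in the real orthogonal complement of $I$. They tend to infinity, because $D$ has no zero. Pass to a subsequence along which $z_k/|z_k|\to e$. We will obtain a contradiction by showing that $e\in I$.

Fix $a\in\C^m$, a real $t\ne0$, and numbers $0<\delta<|t|$ and $0<\theta<1$. Put
\[
R_k=|z_k-a|,\qquad e_k=(z_k-a)/R_k,\qquad \eps_k=\sqrt{D(z_k)}.
\]
Let $U_k$ be the function in \eqref{sub} for $a$ and $e_k$. The function
\[
U_k(\lambda)-2\theta\log|\lambda/\delta|-(2-\theta)\log|1-\lambda/R_k|
\]
is subharmonic outside the disks $|\lambda|<\delta$ and $|\lambda-R_k|<\eps_k$, and it tends to $-\infty$ at infinity. On the boundary of the first disk it is at most $2\log(\sqrt{D(a)}+2\delta)+o(1)$. On the boundary of the second it is at most
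\[
2\log3+\theta\log\eps_k+(2-\theta)\log R_k,
\]
which tends to $-\infty$ by \eqref{decay}. Apply the maximum principle at $\lambda=t$ and let $k\to\infty$. The result is
\[
\log D(a+te)\le2\log\bigl(\sqrt{D(a)}+2\delta\bigr)+2\theta\log|t/\delta|.
\]
Let $\theta\to0$ and then $\delta\to0$. We get $D(a+te)\le D(a)$ for all $a$ and $t$, so $e\in I$.

\step{Step 9: The function $D$ is homogeneous about its zeros.}
Let $L$ be the zero set of $D$. We show that
\begin{equation}\label{hom}
D(a+\lambda z)=|\lambda|^2D(a+z)\qquad(a\in L,\ z\in\C^m,\ \lambda\in\C).
\end{equation}
The automorphism $(z,w)\mapsto(z+a,w+2i\langle z,a\rangle+i|a|^2)$ preserves $\rho$ and $\cS$, and it commutes with the maps $y\mapsto y[b,s]$. Composing the symbols with it merely translates $D$. So we may assume, now and for the rest of the proof, that $0\in L$, and it suffices to treat $a=0$.

For a line through $0$, \eqref{sub} shows that $U(\lambda)-2\log|\lambda|$ is subharmonic and bounded above on $\C\setminus\{0\}$. It is therefore constant, which proves \eqref{hom} for real $\lambda$.

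It remains to prove that $D(e^{i\theta}z)=D(z)$. By \eqref{lip} we have $D(z)\le|z|^2$. Taking $\eta=|z|^2$ in \eqref{est} gives
\begin{equation}\label{axis}
|(Tp)(y)|\le C\sup\{|p(y')|:|z'|\le3|z|,\ |w'-w|\le9|z|^2,\ y'\in\Omega\}
\end{equation}
for $0<|z|^2<\rho(y)/2$. Let $H_k$ be the subspace of $L^2_a(\Omega)$ of functions homogeneous of degree $k$ in $z$. Averaging over rotations shows that $\cS\cap H_k$ is dense in $H_k$. Hence \eqref{axis} implies that $TH_k\perp H_j$ for $j<k$.

Let $\psi_l$ be the $l$th Fourier coefficient of $\theta\mapsto\psi(e^{i\theta}z,w)$. We have just shown that $T_{\psi_l}=0$ for $l<0$, so $\psi_l=0$ for $l<0$. The same is then true of $\Psi p$. Substituting $e^{i\theta}b$ for $b$ in \eqref{defW}, we see that for each test function $\chi$ the continuous function
\[
\theta\mapsto\int\chi(s)\,W_p((e^{i\theta}z,w),s)\,ds
\]
has no negative Fourier coefficients. If it vanishes on an interval, it vanishes identically. Thus the complement of $\Sigma$ is invariant under $z\mapsto e^{i\theta}z$, and \eqref{hom} follows.

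\step{Step 10: Conclusion.}
By \eqref{hom}, $L$ contains the complex line through any two of its points. So $L$ is a complex linear subspace.

If $L=\C^m$, letting $\eta\to0$ in \eqref{est} gives $|(Tp)(y)|\le C|p(y)|$ for all $p\in\cS$. Then $T$ is multiplication by the bounded analytic function $(TE_1)/E_1$, and $\psi$ is analytic. This is contrary to (a), so $L\ne\C^m$.

Where $D$ is differentiable, differentiate \eqref{hom} with respect to $\bar\lambda$ at $\lambda=1$. For $b=-\frac12\nabla D(z)$ we get
\[
\langle b,z-a\rangle=-D(z)\qquad\text{for all }a\in L.
\]
Hence $b\perp L$ and $y[b,D(z)]=(z+b,w)$. Now use \eqref{key}, and reach the remaining points $z$ by taking limits. For every $z$ there is a vector $b\perp L$ such that
\[
|z+b|^2\le|z|^2-D(z),\qquad \phi(z+b,w)=\phi(z,w)\quad\text{whenever }(z,w)\in\Omega.
\]
Iterating from $z$ produces a bounded sequence $z^{(k)}$ with $\sum D(z^{(k)})\le|z|^2$. Its cluster points lie in $L$, and all its terms have the same orthogonal projection $\pi z$ onto $L$. So the sequence converges to $\pi z$, and
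\[
\phi(z,w)=\phi(\pi z,w).
\]
After a unitary change of $z$, the function $\phi$ is independent of $z_m$. On the ball this says that $\phi$ is independent of $\zeta_n$, which is (b).

Finally, let $\tilde\phi$ be any other bounded analytic function such that $T_{\tilde\phi}$ commutes with $T$. Then \eqref{comm}, \eqref{holm} and \eqref{key} hold for $\tilde\phi$ with the same $W_p$ and $D$. The last argument gives $\tilde\phi(z,w)=\tilde\phi(\pi z,w)$, and the theorem is proved.

\medskip

\textsc{Proof of Corollary 1:}
Suppose $\psi$ is not analytic. Automorphisms of $B$ are smooth on $\bar B$, so we may use the coordinates of Step 9. Write $\zeta=(\zeta_1,\zeta'')$. By \eqref{axis}, $T$ does not lower the order of vanishing of a function in $\cS$ at any point where $\zeta''=0$. The same holds for all functions in the Bergman space, because a dense subspace meets each closed subspace of finite codimension densely.

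At the origin this means that $\int\psi\,\zeta^\alpha\bar\zeta^\nu\,dV=0$ for $|\nu|<|\alpha|$. Hence $\theta\mapsto\psi(e^{i\theta}\zeta)$ has no negative Fourier coefficients. The same is true of $\psi\circ\tau$, where
\[
\tau(\zeta)=\frac{(2\zeta_1+1,\ \sqrt3\,\zeta'')}{2+\zeta_1}.
\]
Fix $u\in\C^{n-1}$ with $|u|<1$. It follows that the smooth function $\psi(\zeta_1,\kappa u)$ on the sphere $|\zeta_1|^2+|\kappa|^2=1$ extends analytically along all complex lines through $(0,0)$ or $(\frac12,0)$. By Globevnik's theorem it extends analytically to the ball of $\C^2$.

Let $\psi_k$ be the $k$th Fourier coefficient of $\psi$ under rotation of $\zeta''$. Then $\psi_k=0$ for $k<0$. For $k\ge0$ we have $\psi_k(\zeta_1,\kappa u)=\kappa^kh_k(\zeta_1,u)$ on the sphere, with $h_k$ analytic in $\zeta_1$. Taylor's formula gives
\[
\psi_k(\zeta)=q_k(\zeta_1,\zeta'')+O(|\zeta''|^{k+1}),
\]
where $q_k$ is smooth in $\zeta_1$ and is an analytic homogeneous polynomial of degree $k$ in $\zeta''$. Thus $h_k(\zeta_1,u)-q_k(\zeta_1,u)\to0$ uniformly as $|\zeta_1|\to1$. By Cauchy's formula in $\zeta_1$, the function $h_k$ is also an analytic homogeneous polynomial of degree $k$ in $u$. So each $\psi_k=h_k$ is analytic. By Fej\'er's theorem $\psi$ is analytic, a contradiction.

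\medskip

\textsc{Proof of Corollary 2:}
By the theorem we may assume that $\phi=f(\zeta_1)$. Let $\psi_l$ be the Fourier coefficients of $\psi$ under rotation of $\zeta_2$. By Fej\'er's theorem, each of the two conditions being compared holds for $\psi$ exactly when it holds for every $\psi_l$. Fix $l$ and write
\[
\psi_l=\zeta_2^l\,h(\zeta_1,r),\qquad r=|\zeta_2|/\sqrt{1-|\zeta_1|^2}.
\]
Let $k\ge0$ and $j=k+l$. The operator $T_{\psi_l}$ sends $a(\zeta_1)\zeta_2^k$ to $0$ if $j<0$, and otherwise to $\zeta_2^jP_j(h_ja)$. Here
\[
h_j(\zeta_1)=(2j+2)\int_0^1h(\zeta_1,r)\,r^{2j+1}\,dr,
\]
and $P_j$ is the Bergman projection on the disk for the weight $(1-|\zeta_1|^2)^{j+1}$. If every $h_j$ is analytic, then $T_{\psi_l}$ commutes with $T_\phi$.

For the converse we use the argument of \cite{ACR}. Commutation gives $P_j(f^N(h_j-P_jh_j))=0$ for all $N\ge0$, and Bishop's theorem then gives $h_j=P_jh_j$.

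Testing against $\bar\partial\chi$ for countably many test functions $\chi(\zeta_1)$, and using Weierstrass's theorem in $r$, we see that all the $h_j$ are analytic exactly when $h(\cdot,r)$ is analytic for almost every $r$. When $l<0$ this means that $h=0$, since then $|h|\le C(1-|\zeta_1|^2)^{|l|/2}$. In both cases we have the condition stated in the corollary.

\section*{Open Problems}
\begin{itemize}
\item
On a smoothly bounded strictly pseudoconvex domain, which bounded analytic $\phi$ admit a non-analytic commuting Toeplitz operator? Does Corollary 1 remain true there? Steps 2 and 3 use the symmetry of the ball.

\item
Suppose $\phi$ does not satisfy (c). Must a finite sum of products of Toeplitz operators on the ball that commutes with $T_\phi$ be analytic? For the norm closed Toeplitz algebra the corresponding statement fails even on the disk, by an example of Cowen adapted to the Bergman space in \cite{Tik1}.

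\item
Does the theorem hold for the weights $(1-|\zeta|^2)^\alpha$ with $\alpha>-1$ arbitrary? When $\alpha$ is not an integer, the derivative in \eqref{defW} becomes fractional.
\end{itemize}

\end{document}
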